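\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}[1]{\overset{#1}{\frown}}

\title{A short proof of the quantitative free\\ fourth moment theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of C\'ebron's fourth moment bound for the Wasserstein distance between an element of a homogeneous Wigner chaos and the semicircle law. A free Stein kernel is obtained from a three-term recurrence, and is compared with the Wasserstein distance through a single test function. The resulting bound does not depend on the order of the chaos.
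\end{abstract}

\section{Introduction}

\subsection{The fourth moment bound}

Fix a tracial $W^*$-probability space $(\mathcal{A},\tau)$ and a centred jointly semicircular family $\mathcal{S}\subset\mathcal{A}$ whose span is separable in $L^2(\mathcal{A},\tau)$. The polynomials of degree at most $n$ in the elements of $\mathcal{S}$ have a closure $\mathcal{P}_n$ in $L^2(\mathcal{A},\tau)$, and $\mathcal{H}_n:=\mathcal{P}_n\ominus\mathcal{P}_{n-1}$ is the $n$-th \emph{homogeneous Wigner chaos}. We prove the following estimate, in which $S$ is a standard semicircular variable and $W_2$ is the quadratic Wasserstein distance.

\begin{theorem}[see Theorem~\ref{th:main}]\label{th:intro}
If $n\geq 2$ and $F=F^*\in\mathcal{H}_n$ satisfies $\tau(F^2)=1$, then
$$W_2(F,S)\leq \left(\tau(F^4)^2-4\right)^{1/4}\leq n^{3/4}\left(\tau(F^4)-2\right)^{1/4}.$$
\end{theorem}

The fourth moment theorem for Wigner chaos is due to Kemp, Nourdin, Peccati and Speicher~\cite{KNPS}. A bound of the form
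\begin{equation}\label{eq:BC}
d_{\mathcal{C}_2}(F,S)\leq C_n\left(\tau(F^4)-2\right)^{1/2},
\end{equation}
for a distance $d_{\mathcal{C}_2}$ defined by smooth test functions, was obtained in~\cite{KNPS} for $n=2$, and by Bourguin and Campese~\cite{BC} for fully symmetric kernels of any order. The inequality between the two ends of Theorem~\ref{th:intro} is the theorem of C\'ebron~\cite{C}. His proof passes through the free Stein discrepancy $\Sigma^*$ of Fathi and Nelson~\cite{FN} and has two parts. The first is the inequality $W_2\leq\Sigma^*$. It is proved on the model of~\cite{LNP}, by estimating the free Fisher information along the free Ornstein--Uhlenbeck flow and applying a differential inequality of Biane and Voiculescu~\cite{BV}. The second part builds a Stein kernel by free Malliavin calculus and bounds its components by pairing integrals. The later extensions to vectors by Diez~\cite{D1} and to sums of two chaoses by Chen and Li~\cite{CL} follow the same method.

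We keep the division into two parts, and replace both arguments. The inequality $W_2\leq\Sigma^*$ comes from applying the Stein identity once, to a function made from the monotone transport map. The Stein kernel is a geometric series, and its norm is computed by orthogonality. No semigroup, Fisher information or Malliavin derivative appears. From free probability we use only the Schwinger--Dyson equation~\eqref{eq:SD} and the basic properties of Wigner integrals recalled in Section~\ref{sec:wigner}. The argument is one-dimensional, and does not recover the entropic or multivariate inequalities that are also proved in~\cite{C}.

Several ingredients have precedents. Ledoux and Popescu~\cite{LP} proved free functional inequalities by monotone transport, and Diez~\cite{D2} built free Stein kernels by pushing a Schwinger--Dyson equation through a monotone map. The projection in Lemma~\ref{lem:test} is the isotonic regression of statistics~\cite{BBBB}. Our Stein kernel is a damped Christoffel--Darboux sum. It satisfies the Stein identity for the same reason as the kernel $\frac12(F\otimes1-1\otimes F)^2$, which C\'ebron, Fathi and Mai~\cite{CFM} attribute to Peccati and Speicher. Finally, Nourdin~\cite{N} proved the qualitative theorem by iterating the product formula and isolating the contractions of orders $0$ and $n$. Lemma~\ref{lem:rec} isolates the same two terms.

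\subsection{Notation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\mathcal{A},\tau)$, with $\langle A,B\rangle=\tau(A^*B)$, and also for those of its Hilbert tensor square. The law of $S$ is the measure $\sigma$ with density $\sqrt{4-y^2}/2\pi$ on $(-2,2)$. If $F=F^*\in\mathcal{A}$ has law $\mu$, then $W_2(F,S)^2$ is the infimum of $\int|x-y|^2\diff\pi(x,y)$ over the couplings $\pi$ of $\mu$ and $\sigma$.

For a polynomial $P$, let $\partial P$ be the polynomial $(P(x)-P(x'))/(x-x')$ in two variables, and set $\partial P(F):=\partial P(F\otimes1,1\otimes F)$. Thus $\|\partial P(F)\|=\|\partial P\|_{L^2(\mu\otimes\mu)}$. The \emph{Schwinger--Dyson equation} says that
\begin{equation}\label{eq:SD}
\int yP(y)\diff\sigma(y)=\iint\partial P\diff\sigma\diff\sigma\qquad\text{for every polynomial }P.
\end{equation}

\subsection{Organisation of the paper}

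Section~\ref{sec:transport} proves $W_2\leq\Sigma^*$ (Proposition~\ref{prop:WS}). Section~\ref{sec:chaos} bounds $\Sigma^*$ on a chaos (Proposition~\ref{prop:kernel}) and combines the two results in Theorem~\ref{th:main}. Section~\ref{sec:smooth}, which is not needed for that theorem, records a by-product: \eqref{eq:BC} holds without full symmetry, with $C_n=3/4$.

\section{A transport inequality for the Stein discrepancy}\label{sec:transport}

Throughout this section, $F\in\mathcal{A}$ is self-adjoint with law $\mu$, and $\tau(F^2)=1$. Following~\cite{FN}, we call $A\in L^2(\mathcal{A},\tau)\otimes L^2(\mathcal{A},\tau)$ a \emph{free Stein kernel} of $F$ when
\begin{equation}\label{eq:stein}
\langle F,P(F)\rangle=\langle A,\partial P(F)\rangle\qquad\text{for every polynomial }P.
\end{equation}
The \emph{free Stein discrepancy} $\Sigma^*(F|S)$ is the infimum of $\|A-1\otimes1\|$ over these kernels. It depends only on $\mu$, since $A$ may be projected onto the closure of the polynomials in $F\otimes1$ and $1\otimes F$.

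\subsection{A test function}

Let $q:(-2,2)\to\R$ be a bounded nondecreasing map that pushes $\sigma$ to $\mu$, and set $c:=\int yq(y)\diff\sigma(y)$. Both measures have second moment $1$, so
\begin{equation}\label{eq:Wc}
W_2(F,S)^2\leq\int(q(y)-y)^2\diff\sigma(y)=2-2c.
\end{equation}
The Bernstein polynomials of $q$ on $[-2,2]$ are nondecreasing and uniformly bounded, and they converge to $q$ at its continuity points. Applying~\eqref{eq:SD} to them and using Fatou's lemma, we get
\begin{equation}\label{eq:SDq}
\iint\frac{q(y)-q(z)}{y-z}\diff\sigma(y)\diff\sigma(z)\leq c.
\end{equation}
For $g:\R\to\R$, set $Dg(x,x'):=(g(x)-g(x'))/(x-x')$ if $x\neq x'$, and $Dg(x,x):=0$.

\begin{lemma}\label{lem:test}
There is a Lipschitz function $g:\R\to\R$ such that
$$\int xg(x)\diff\mu(x)\geq\frac{3-c}{2}\qquad\text{and}\qquad\iint(Dg)^2\diff\mu\diff\mu\leq c.$$
\end{lemma}

\begin{proof}
Put $u(y):=(3q(y)-y)/2$, and write $\Delta h$ for $h(y)-h(z)$. The number $\Delta q$ is the arithmetic mean of $\Delta u$, $\Delta u$ and $y-z$. The inequality of arithmetic and geometric means therefore gives
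\begin{equation}\label{eq:AMGM}
\max(\Delta u,0)^2\leq\frac{(\Delta q)^3}{y-z}\qquad(y>z).
\end{equation}
If $u$ were nondecreasing, \eqref{eq:SDq} and~\eqref{eq:AMGM} would allow us to take $g\circ q=u$. In general, we use the point $\varphi$ nearest to $u$ in the closed convex set $\mathcal{M}\subset L^2_{\R}(\sigma)$ of nondecreasing functions. It satisfies
\begin{equation}\label{eq:VI}
\int(u-\varphi)(\psi-\varphi)\diff\sigma\leq0\qquad(\psi\in\mathcal{M}).
\end{equation}

\emph{Definition of $g$.} Let $a<b$ be continuity points of $\varphi$ with $\varphi(a)<\varphi(b)$. Choose $m$ strictly between these two values, and $t\in(a,b)$ such that $\varphi\leq m$ to the left of $t$ and $\varphi\geq m$ to the right. On $(a,t)$ we have $u\geq\alpha:=(3q(a)-t)/2$. If $\varphi(a)<\alpha$, then replacing $\varphi$ by $\max(\varphi,\min(\alpha,m))$ on $(a,t)$ gives an element of $\mathcal{M}$ strictly nearer to $u$. Hence $\varphi(a)\geq(3q(a)-t)/2$. Symmetrically, $\varphi(b)\leq(3q(b)-t)/2$. So, for all continuity points $a<b$,
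$$0\leq\varphi(b)-\varphi(a)\leq\tfrac32\,(q(b)-q(a)).$$
It follows that $\varphi=g\circ q$ outside a countable set, for some Lipschitz function $g$ on $\R$.

\emph{First inequality.} The choice $\psi=\varphi+q$ in~\eqref{eq:VI} gives
$$\int xg(x)\diff\mu(x)=\int q\varphi\diff\sigma\geq\int qu\diff\sigma=\frac{3-c}{2}.$$

\emph{Second inequality.} Fix $\varepsilon>0$ and $z\in(-2,2)$, and consider
$$\psi(y):=\varphi(y)-\frac{\varepsilon\,\Delta\varphi}{(\Delta q)^2+\varepsilon}
=\varphi(z)+\Delta\varphi\cdot\frac{(\Delta q)^2}{(\Delta q)^2+\varepsilon}.$$
This function is in $\mathcal{M}$: as $y$ moves away from $z$ on either side, neither $|\Delta\varphi|$ nor the last fraction decreases. Insert it in~\eqref{eq:VI}, integrate in $z$, and symmetrise in $y$ and $z$. The result is
$$\iint\frac{(\Delta u-\Delta\varphi)\,\Delta\varphi}{(\Delta q)^2+\varepsilon}\diff\sigma\diff\sigma\geq0.$$
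For $y>z$ we have $\Delta\varphi\geq0$, and so $2\Delta u\,\Delta\varphi-(\Delta\varphi)^2\leq\max(\Delta u,0)^2$. The integrands below are symmetric in $y$ and $z$, so~\eqref{eq:AMGM} and~\eqref{eq:SDq} yield
$$\iint\frac{(\Delta\varphi)^2}{(\Delta q)^2+\varepsilon}\diff\sigma\diff\sigma
\leq\iint\frac{2\Delta u\,\Delta\varphi-(\Delta\varphi)^2}{(\Delta q)^2+\varepsilon}\diff\sigma\diff\sigma
\leq\iint\frac{\Delta q}{y-z}\diff\sigma\diff\sigma\leq c.$$
As $\varepsilon\downarrow0$, the left side increases to $\iint(Dg)^2\diff\mu\diff\mu$.
\end{proof}

\subsection{From the Stein discrepancy to the Wasserstein distance}

\begin{prop}\label{prop:WS}
If $F=F^*\in\mathcal{A}$ and $\tau(F^2)=1$, then $W_2(F,S)\leq\Sigma^*(F|S)$.
\end{prop}

\begin{proof}
Let $A$ be a free Stein kernel of $F$. Taking $P(x)=x$ in~\eqref{eq:stein} gives $\langle A,1\otimes1\rangle=1$, so that $\|A-1\otimes1\|^2=\|A\|^2-1$. For any polynomial $P$, \eqref{eq:stein} also gives
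$$\left|\int xP(x)\diff\mu(x)\right|\leq\|A\|\,\|\partial P\|_{L^2(\mu\otimes\mu)}.$$
This inequality extends to the function $g$ of Lemma~\ref{lem:test}, with $Dg$ in place of $\partial P$. To see this, work on a compact interval carrying $\mu$, and take a bounded Borel version of $g'$ that vanishes at the atoms of $\mu$. By the theorems of Lusin and Weierstrass, it is the limit of uniformly bounded polynomials, almost everywhere for the sum of $\mu$ and Lebesgue measure. Suitable primitives $P_k$ of these polynomials tend uniformly to $g$. The $\partial P_k$ are uniformly bounded, and they tend to $Dg$ almost everywhere for $\mu\otimes\mu$, which charges the diagonal only at atoms. Dominated convergence gives the extension.

By Lemma~\ref{lem:test}, we now have
$$3-c\leq2\|A\|\sqrt{c}\leq\|A\|^2+c.$$
Together with~\eqref{eq:Wc}, this gives $W_2(F,S)^2\leq2-2c\leq\|A\|^2-1=\|A-1\otimes1\|^2$.
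\end{proof}

\section{The Stein discrepancy on a Wigner chaos}\label{sec:chaos}

\subsection{Wigner integrals}\label{sec:wigner}

After enlarging $\mathcal{S}$ and $\mathcal{A}$, we may identify the closed real span of $\mathcal{S}$ with $L^2_{\R}(\R_+)$. We use the following standard facts from Biane and Speicher~\cite[Section~5.3]{BS}. The Wigner integral $I_m$ is a unitary map from $L^2(\R_+^m)$ onto $\mathcal{H}_m$, and $\mathcal{H}_m\subset\mathcal{A}$. It satisfies $I_m(f)^*=I_m(f^*)$, where $f^*(t_1,\ldots,t_m)=\overline{f(t_m,\ldots,t_1)}$. For $f\in L^2(\R_+^n)$ and $h\in L^2(\R_+^m)$, the \emph{product formula} reads
\begin{equation}\label{eq:product}
I_n(f)I_m(h)=\sum_{p=0}^{\min(n,m)}I_{n+m-2p}(f\cont{p}h),
\end{equation}
where, for $t\in\R_+^{n-p}$ and $t'\in\R_+^{m-p}$,
$$(f\cont{p}h)(t,t'):=\int_{\R_+^p}f(t,s_p,\ldots,s_1)\,h(s_1,\ldots,s_p,t')\diff s_1\cdots\diff s_p.$$

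\subsection{A three-term recurrence}

From now on, $n\geq2$ and $F\in\mathcal{H}_n$ is self-adjoint with $\tau(F^2)=1$. Thus $F=I_n(f)$, with $f=f^*$ and $\|f\|_{L^2}=1$. Set
$$\delta:=\tau(F^4)-2,\qquad E_{-1}:=0,\qquad E_j:=I_{nj}(f^{\otimes j})\quad(j\geq0).$$
The sequence $E_0=1,E_1=F,E_2,\ldots$ is orthonormal. It obeys the recurrence of the Chebyshev polynomials up to an error whose norm does not grow with $j$.

\begin{lemma}\label{lem:rec}
We have $0\leq\delta\leq n-1$. Define $R_j$ by
\begin{equation}\label{eq:rec}
FE_j=E_{j+1}+E_{j-1}+R_j\qquad(j\geq0).
\end{equation}
Then $R_0=0$, and there is a number $\kappa$ such that, for all $j\geq1$,
$$\|R_j\|^2=\delta,\qquad\langle E_j,R_j\rangle=\kappa,\qquad\langle E_k,R_j\rangle=0\quad(k\neq j).$$
\end{lemma}

\begin{proof}
Clearly $R_0=0$. For $j\geq1$, we have $f\cont{p}f^{\otimes j}=(f\cont{p}f)\otimes f^{\otimes(j-1)}$, and $f\cont{n}f=1$ because $f=f^*$. The terms $p=0$ and $p=n$ of the product formula for $FE_j$ are therefore $E_{j+1}$ and $E_{j-1}$, and
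$$R_j=\sum_{p=1}^{n-1}I_{nj+n-2p}\big((f\cont{p}f)\otimes f^{\otimes(j-1)}\big).$$
The orders in this sum are distinct and lie strictly between $n(j-1)$ and $n(j+1)$. Hence $R_j\perp E_k$ for $k\neq j$. Tensoring with the unit vector $f^{\otimes(j-1)}$ preserves inner products, so $\|R_j\|$ and $\langle E_j,R_j\rangle$ do not depend on $j\geq1$. The orthogonal decomposition $F^2=E_2+E_0+R_1$ shows that $\|R_1\|^2=\delta$. Finally, $R_1$ is a sum of $n-1$ orthogonal terms, each of norm at most $1$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A free Stein kernel from the recurrence}

\begin{prop}\label{prop:kernel}
We have $\Sigma^*(F|S)^4\leq\delta(\delta+4)=\tau(F^4)^2-4$.
\end{prop}

\begin{proof}
Let $T$ be left multiplication by $F\otimes1-1\otimes F$, a bounded self-adjoint operator on $L^2(\mathcal{A},\tau)\otimes L^2(\mathcal{A},\tau)$. For $0<\rho<1$, set
$$B:=\sum_{j\geq0}\rho^j\,E_{j+1}\otimes E_j,\qquad A:=TB.$$
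Then $A$ is a free Stein kernel of $F$. Indeed, since $E_j\perp1$ for $j\geq1$,
$$\langle A,\partial P(F)\rangle=\langle B,T\partial P(F)\rangle=\langle B,P(F)\otimes1-1\otimes P(F)\rangle=\langle F,P(F)\rangle.$$
By~\eqref{eq:rec},
$$A=\sum_{j\geq0}\rho^j\Big[(E_{j+2}+E_j+R_{j+1})\otimes E_j-E_{j+1}\otimes(E_{j+1}+E_{j-1}+R_j)\Big].$$
Collecting equal tensors, we find $A-1\otimes1=(1-\rho)Z+V-V'$, where
\begin{gather*}
Z:=\sum_{j\geq0}\rho^j\,(E_{j+2}\otimes E_j-E_{j+1}\otimes E_{j+1}),\\
V:=\sum_{j\geq0}\rho^j\,R_{j+1}\otimes E_j,\qquad V':=\sum_{j\geq1}\rho^j\,E_{j+1}\otimes R_j.
\end{gather*}
Each of these series has orthogonal terms, because the $E_j$ are orthonormal. Thus
$$\|Z\|^2=\frac{2}{1-\rho^2},\qquad\|V\|^2=\frac{\delta}{1-\rho^2},\qquad\|V'\|^2=\frac{\rho^2\delta}{1-\rho^2}.$$
By Lemma~\ref{lem:rec}, $V$ and $V'$ are orthogonal to $E_k\otimes E_l$ unless $k=l+1$, so they are orthogonal to $Z$. The same lemma gives $\langle V,V'\rangle=\sum_{j\geq1}\rho^{2j}|\kappa|^2\geq0$. With $s:=(1-\rho)/(1+\rho)$, we obtain
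$$\|A-1\otimes1\|^2\leq\frac{2(1-\rho)^2+(1+\rho^2)\delta}{1-\rho^2}=\frac12\left((\delta+4)s+\frac{\delta}{s}\right).$$
The parameter $s$ ranges over $(0,1)$, and the infimum of the right side is $\sqrt{\delta(\delta+4)}$.
\end{proof}

\subsection{The fourth moment theorem}

As in~\cite{KNPS}, let $d_{\mathcal{C}_2}(F,S)$ be the supremum of $|\tau(h(F))-\tau(h(S))|$ over the functions $h(x)=\int e^{ix\xi}\diff\nu(\xi)$, where $\nu$ is a complex measure with $\int\xi^2\diff|\nu|(\xi)\leq1$. These functions are of class $C^2$ and satisfy $|h''|\leq1$. The next statement contains every inequality in the main theorem of~\cite{C}.

\begin{theorem}\label{th:main}
If $n\geq2$ and $F=F^*\in\mathcal{H}_n$ satisfies $\tau(F^2)=1$, then
$$d_{\mathcal{C}_2}(F,S)\leq W_2(F,S)\leq\Sigma^*(F|S)\leq\left(\tau(F^4)^2-4\right)^{1/4}\leq n^{3/4}\left(\tau(F^4)-2\right)^{1/4}.$$
\end{theorem}

\begin{proof}
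The second and third inequalities are Propositions~\ref{prop:WS} and~\ref{prop:kernel}. The fourth holds because $\delta+4\leq n+3\leq n^3$.

For the first, we argue as in~\cite{C}. Let $|h''|\leq1$. Since $F$ and $S$ are centred, we may subtract a linear function and assume that $h'(0)=0$. Then $|h'(x)|\leq|x|$, and
$$|h(x)-h(y)|\leq|x-y|\int_0^1|tx+(1-t)y|\diff t\leq|x-y|\,\frac{|x|+|y|}{2}.$$
Integrate against a coupling of the two laws and apply the Cauchy--Schwarz inequality. As $\tau(F^2)=\tau(S^2)=1$, this gives $|\tau(h(F))-\tau(h(S))|\leq W_2(F,S)$.
\end{proof}

The independent coupling shows that $W_2(F,S)^2\leq2$, so $W_2(F,S)^4\leq\min(4,\delta(\delta+4))\leq5\delta$. For the Wasserstein distance, the constant $n^{3/4}$ can therefore be replaced by $3/2$ in every chaos.

\subsection{A complement on smooth test functions}\label{sec:smooth}

Lemma~\ref{lem:rec} also removes the symmetry assumption from~\eqref{eq:BC} while keeping the exponent $1/2$.

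\begin{prop}
For $F$ as in Theorem~\ref{th:main}, we have $d_{\mathcal{C}_2}(F,S)\leq\frac34\left(\tau(F^4)-2\right)^{1/2}$.
\end{prop}

\begin{proof}
By approximation, it is enough to consider a polynomial $h$ with $|h''|\leq1$ on a compact interval $K$ containing the spectra of $F$ and $S$. The orthonormal (Chebyshev) polynomials $U_j$ of $\sigma$ satisfy $yU_j=U_{j+1}+U_{j-1}$, with $U_{-1}=0$. Their derivatives are orthogonal for $(4-y^2)\diff\sigma(y)$, with squared norms $j(j+2)$.

Expand $\partial h(x,y)=\sum_ja_j(x)U_j(y)$, and apply the linear functional $a(x)U_j(y)\mapsto\tau(a(F)E_j)$ to the identity $h(x)-h(y)=(x-y)\,\partial h(x,y)$. By~\eqref{eq:rec},
$$|\tau(h(F))-\tau(h(S))|=\Big|\sum_{j\geq1}\tau(a_j(F)R_j)\Big|\leq\sqrt{\delta}\,\sum_{j\geq1}\|a_j(F)\|.$$
The $y$-derivative of $\partial h(x,y)=\int_0^1h'((1-t)x+ty)\diff t$ is bounded by $1/2$ on $K^2$. Hence, for $x\in K$,
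$$\sum_{j\geq1}j(j+2)\,|a_j(x)|^2\leq\frac14\int(4-y^2)\diff\sigma(y)=\frac34.$$
Integrate this against the law of $F$. Since $\sum_{j\geq1}\frac{1}{j(j+2)}=\frac34$, the Cauchy--Schwarz inequality gives $\sum_{j\geq1}\|a_j(F)\|\leq\frac34$.
\end{proof}

\end{document}
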